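\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Detection loophole at fixed dimension: Bell tests with nearly optimal tolerance to loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how low the detection efficiency in a Bell test can be when the local dimension $d$ is fixed. For every $d\geq5$ we construct tests with $N$ binary settings which, if one detector is perfect, tolerate an efficiency $N^{-(d-4)/(d-1)}$ for the other, up to logarithmic factors. No test can go below $1/N$. For a maximally entangled state with a fraction $p$ of white noise, they tolerate $p^{d-4}$ up to logarithmic factors, while no test can go below $p^{d-1}$. For $d=4$ we reach $O(1/\log N)$. For qubits and qutrits we prove that the threshold stays above a positive constant, whatever the state and the measurements.
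\end{abstract}
\maketitle

The violation of a Bell inequality rules out local hidden variable (lhv) models only if the runs in which a particle is lost are kept in the data. Otherwise the hidden variable could select which runs are seen \cite{Pearle}. Every Bell test therefore has a threshold efficiency. Since transmission falls with distance, this threshold limits the range of device-independent protocols.

For two qubits and equal efficiencies, Eberhard reached $2/3$ \cite{Eberhard}. Less is needed when Alice's efficiency is $\eta_A=1$, as for an atom entangled with a photon. Bob's efficiency $\eta_B$ can then approach $1/2$ with two settings \cite{Cabello,BGSS}, and Brunner, Gisin, Scarani and Simon obtained $43\%$ with three \cite{BGSS}. Later tests gained by increasing the local dimension $d$. V\'ertesi, Pironio and Brunner reached $\eta_B\to1/N$ with $N$ settings and $d=N$ \cite{VPB}, which is optimal for $N$ settings \cite{MP}. For large $d$ the threshold can be exponentially small in $d$ \cite{Massar}; see also Refs.~\cite{Miklin,Xu}. In all these constructions the threshold tends to zero only if $d$ tends to infinity.

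The work closest to ours concerns communication. De Gois, Santos and Vieira proved that no finite classical message simulates a ququart, whereas a finite one simulates a qutrit \cite{GSV}. Castellano, Sekatski and Brunner extended the impossibility to finite expected alphabet size \cite{CSB}. The ququart argument still applies when coincidence rates are multiplied by a constant. The bare fact that maximally entangled ququarts have no lhv model at any positive efficiency should thus be credited to Ref.~\cite{GSV}. However, that argument uses a continuum of settings and probabilities that vanish exactly. It bounds neither the number of settings nor the tolerable noise, and the construction of noise-tolerant Bell tests is left open there.

Here we construct such tests and show that their exponents are nearly optimal for large $d$. Let $\ket{\Phi_d}=\sum_i\ket{ii}/\sqrt d$ and
\begin{equation}\label{state}
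\rho=(1-p)\ket{\Phi_d}\bra{\Phi_d}+p\,\sigma ,
\end{equation}
where $\sigma$ is any state. Our main result is the following. For each $d\geq5$ there is a constant $C_d$ such that, for all large $N$, the state $\rho$ violates an inequality with at most $N$ binary settings per side whenever $p\leq N^{-1/(d-1)}$ and
\begin{equation}\label{main}
\eta_A\eta_B>C_d\,(\log N)^{2d-4}\,N^{-\frac{d-4}{d-1}} .
\end{equation}
For $\eta_A=1$ and any $\epsilon>0$, a fixed dimension therefore gives a threshold below $N^{-1+\epsilon}$. We first describe the measurements and treat the simpler case $d=4$. We then prove (\ref{main}). Next we show that thresholds for qubits and qutrits are bounded away from zero, even in the limit of weak entanglement. We end with the experimental requirements.

{\it General approach.} Put $m=d-2$, and let $S$ be the square of complex numbers with real and imaginary parts in $[-\frac12,\frac12]$. Alice's and Bob's parameters are $\alpha=(x,u)$ and $\beta=(y,v)$. Both range over $\Omega=S^m\times S$, which has unit volume. Define
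\[
s(\alpha,\beta)=u+v+x\cdot y,\qquad x\cdot y=\textstyle\sum_i x_iy_i .
\]
We cut $\Omega$ into $N=h^{-2(d-1)}$ cubes of side $h=2^{-J}$. Each cube is one setting. For the cubes centered at $(x,u)$ and $(y,v)$, the outcome ``click'' has the effects $\ket{\phi_A}\bra{\phi_A}$ and $\ket{\phi_B}\bra{\phi_B}$, where
\[
\ket{\phi_A}=(u,1,x)/\sqrt d,\qquad \ket{\phi_B}=(1,v,y)/\sqrt d .
\]
These vectors have norm at most one, so each measurement is a projection followed by an attenuator. Particles are lost independently, at rates that do not depend on the settings. A loss is recorded as ``no click'', and no run is discarded.

Let $P(\alpha,\beta)$ be the probability of two clicks for the cubes containing $\alpha$ and $\beta$, with $P=0$ outside $\Omega^2$. On $\ket{\Phi_d}$ it equals $\eta_A\eta_B|s|^2/d^3$, with $s$ evaluated at the centers. Moving to the centers changes $s$ by at most $(\sqrt2+m)h\leq dh$. For the state (\ref{state}) we thus have
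\begin{equation}\label{quantum}
(1-p)\frac{(|s|-dh)_+^2}{d^3}\leq\frac{P(\alpha,\beta)}{\eta_A\eta_B}\leq\frac{(|s|+dh)^2}{d^3}+p ,
\end{equation}
where $t_+=\max(t,0)$. The single-click probabilities, averaged over settings, satisfy $P_A\leq\eta_A$ and $P_B\leq\eta_B$.

In an lhv model, $P(\alpha,\beta)=\E[A(\alpha)B(\beta)]$. Here $\E$ averages over the hidden variable, and the response functions $A,B$ take values in $[0,1]$ and vanish outside $\Omega$. Writing $\|\cdot\|$ for the $L^2$ norm,
\begin{equation}\label{singles}
\E\|A\|^2\leq P_A,\qquad \E\|B\|^2\leq P_B .
\end{equation}

A response function may be very irregular, but its Radon transform
\[
RB(x,u)=\int B(y,-u-x\cdot y)\,dy
\]
is smoother. This classical fact is also the mechanism of Ref.~\cite{GSV}. For a function $f$ on $\mathbb C$ with unitary Fourier transform $\hat f$, write $\|\nabla^mf\|^2=\int|\omega|^{2m}|\hat f(\omega)|^2d\omega$. Then
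\begin{equation}\label{radon}
\int_{\mathbb C^m}\|\nabla^m RB(x,\cdot)\|^2\,dx=(2\pi)^{2m}\|B\|^2 .
\end{equation}
Indeed, the transform of $RB$ in $u$ is $\int e^{i\,{\rm Re}(\bar\omega\,x\cdot y)}\hat B(y,-\omega)\,dy$. The substitution $k=\omega\bar x$ gives $dk=|\omega|^{2m}dx$, and Plancherel's theorem in $y$ yields (\ref{radon}).

{\it Case study: $d=4$.} For real $\theta$, collect the coincidences with $s=\theta$:
\[
F(\theta)=\int P\big((x,u),(y,\theta-u-x\cdot y)\big)\,dx\,du\,dy .
\]
This is a finite linear combination of observed probabilities. Fix $M\geq1$, and take $\theta_j=2^{-j-2}$ and $J=M+7$. We claim that every lhv model satisfies
\begin{equation}\label{bell4}
\sum_{j=1}^M\frac{F(\theta_j)+F(-\theta_j)-4F(0)}{\theta_j^2}\leq430\sqrt{MP_B}\,.
\end{equation}
Replacing the square root by a tangent line gives a linear Bell inequality.

The proof starts from a fact about sequences. Let $g_n\geq0$ be finitely supported, and put $w_n=g_{n+1}+g_{n-1}-2g_n$. Then
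\begin{equation}\label{seq}
\sum_n(w_n-2g_n)_+\leq\sum_n|w_{n+1}-w_n| .
\end{equation}
To see this, fix $t>0$ and mark the indices with $2g_n<t<w_n$. Consider a maximal run of consecutive indices with $w_n>t$, and suppose that it contains marked indices $i$ and $k\geq i+2$. As $g$ is convex on the run, $g_{i+2}\leq\max(g_i,g_k)<t/2$. Hence $w_{i+1}\leq g_i+g_{i+2}<t$, a contradiction. So each run has at most two marked indices, while $w$ crosses the level $t$ at both of its ends. Integrating over $t$ gives (\ref{seq}).

For a fixed hidden variable, $F(\theta)=\int A(x,u)RB(x,u-\theta)\,dx\,du$. Apply (\ref{seq}) to $g_n=RB(x,u+n\theta)$, and integrate over $x\in S^2$ and the strip $0\leq{\rm Re}\,u<\theta$. Since $0\leq A\leq1$,
\[
F(\theta)+F(-\theta)-4F(0)\leq\int_{S^2\times\mathbb C}|\Delta_\theta^3RB| ,
\]
where $\Delta_\theta$ is the finite difference in $u$ with step $\theta$. For $x\in S^2$, $RB$ vanishes unless $u\in3S$. The integrand is therefore supported on a volume smaller than $12$ when $\theta\leq1/8$.

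The Fourier multiplier of $\theta_j^{-2}\Delta_{\theta_j}^3$ has squared modulus at most $4|\omega|^4\min(t_j^2,t_j^{-4})$, with $t_j=\theta_j|{\rm Re}\,\omega|/2$. Successive $t_j$ differ by a factor $2$, so the sum over $j$ is at most $4(\frac43+\frac{16}{15})|\omega|^4=9.6\,|\omega|^4$. By the Cauchy--Schwarz inequality and (\ref{radon}), the left side of (\ref{bell4}) is at most $(2\pi)^2\sqrt{12\cdot9.6\,M}\,\|B\|$. Averaging with (\ref{singles}) proves (\ref{bell4}).

Now consider the quantum value. The domain of integration of $F(\theta)$ has volume at most $1$. For fixed $x,y$, the allowed $u$ cover an area at least $1-|\theta|-\sqrt2\,|x\cdot y|$. The mean of $|x\cdot y|^2$ is $1/18$, so the volume exceeds $1/2$ for $|\theta|\leq1/8$. Moreover $4h\leq\theta_j/8$. By (\ref{quantum}), if $p\leq h^2/5$, each term of (\ref{bell4}) is at least
\[
\eta_A\eta_B\Big[\frac{49(1-p)-4}{4096}-\frac{4p}{\theta_j^2}\Big]\geq\frac{\eta_A\eta_B}{100}.
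\]
With $N=2^{6(M+7)}$ settings, the inequality is thus violated whenever
\begin{equation}\label{th4}
\eta_A^2\eta_B>2\times10^9/M,\qquad p\leq N^{-1/3}/5 .
\end{equation}

The same test works for any pure state with at least four nonzero Schmidt weights $\lambda_1\geq\lambda_2\geq\dots$. Bob first applies the filter $\sum_{i\leq4}\sqrt{\lambda_4/\lambda_i}\ket i\bra i$ and counts a failure as no click. Success leaves $\ket{\Phi_4}$, so (\ref{th4}) holds with $4\lambda_4\eta_B$ in place of $\eta_B$.

{\it Case study: $d\geq5$.} Define
\[
I(\delta)=\delta^{-2}\int_{|s|\leq\delta}P(\alpha,\beta)\,d\alpha\,d\beta .
\]
We show that there is a constant $K$, depending only on $d$, such that for $4dh\leq\delta\leq1/4$ every lhv model satisfies
\begin{equation}\label{bell}
I(\delta)\leq KJ\Big[I(2dh)+\Big(\frac{\delta^2}{h}\Big)^{m}\sqrt{P_AP_B}\Big].
\end{equation}
By (\ref{singles}) and Cauchy--Schwarz, it suffices to prove this for one pair $A,B$, with $\|A\|\|B\|$ in place of the square root. The {\em weight} of a set of pairs $(\alpha,\beta)$ will mean the integral of $AB$ over it. The symbol $\lesssim$ hides constants that depend only on $d$.

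The idea is to linearize $s$ on small boxes. If both responses are close to polynomials on a box, they must produce coincidences at very small $|s|$. If both are far from polynomials, (\ref{radon}) limits their weight. To handle the mixed case, we shrink Alice's box step by step while enlarging Bob's.

(1) {\em Cells.} At stage $j=0,\dots,J$, cut the range of $x$ into dyadic cubes $X$ of side $2^{-j}$, and that of $y$ into dyadic cubes $Y$ of side $2^{j-J}$. Choose base points $x_X\in X$ and $y_Y\in Y$ independently and uniformly at random. On $X\times Y$ set
\[
\xi_A=u+x\cdot y_Y,\qquad \xi_B=-v-x_X\cdot(y-y_Y).
\]
Then
\begin{equation}\label{lin}
|s-(\xi_A-\xi_B)|=|(x-x_X)\cdot(y-y_Y)|\leq2mh .
\end{equation}
The densities of $\xi_A$ under $A1_X$ and of $\xi_B$ under $B1_Y$ are
\begin{align*}
f(\xi)&=R(A1_X)(y_Y,-\xi),\\
g(\xi)&=R(B1_Y)(x_X,\xi-x_X\cdot y_Y).
\end{align*}

A {\em window} $W\subset\mathbb C$ is a square of side $5\delta$ centered at a point of $\delta(\mathbb Z+i\mathbb Z)$. The {\em cell} $\Gamma=(X,Y,W)$ is the set of pairs with $x\in X$, $y\in Y$ and $\xi_A,\xi_B\in W$. At each stage, almost every pair lies in at most $25$ cells. A pair with $|s|\leq\delta$ has $|\xi_A-\xi_B|\leq2\delta$, so it lies in at least one. The weight of a cell is
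\begin{equation}\label{weight}
\int_Wf\int_Wg\leq25\delta^2\|f\|_W\|g\|_W ,
\end{equation}
where $\|\cdot\|_W$ is the norm of $L^2(W)$.

Let $e_A(\Gamma)$ and $e_B(\Gamma)$ be the distances, in this norm, from $f$ and $g$ to the real polynomials of degree less than $m$ in ${\rm Re}\,\xi$ and ${\rm Im}\,\xi$. The Poincar\'e inequality of order $m$ on each window gives $\sum_We_A^2\lesssim\delta^{2m}\|\nabla^mf\|^2$, and likewise for $g$. We sum over the cells of one stage and average over the base points, denoting this average by brackets. Equation (\ref{radon}), applied to $A1_X$ and $B1_Y$, gives
\begin{equation}\label{energy}
\Big\langle\sum_\Gamma e_A^2\Big\rangle\lesssim\frac{\delta^{2m}\|A\|^2}{|Y|},\quad
\Big\langle\sum_\Gamma e_B^2\Big\rangle\lesssim\frac{\delta^{2m}\|B\|^2}{|X|},
\end{equation}
where $|X|$ and $|Y|$ are the volumes at that stage.

(2) {\em Regular cells.} Call a cell $A$-regular if $e_A\leq c\|f\|_W$, and $B$-regular if $e_B\leq c\|g\|_W$. Divide $W$ into $n\times n$ equal squares, and let $\Pi$ replace a function by its average on each square. We can choose $c>0$, depending only on $m$, so that every cell that is regular on both sides obeys
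\begin{equation}\label{overlap}
\int_W(\Pi f)(\Pi g)\geq c\,\|f\|_W\|g\|_W\quad\text{for all }n.
\end{equation}
Suppose otherwise, and rescale $W$ to the unit square. There would be nonnegative unit vectors $f_i,g_i$, whose distances to the polynomials tend to zero, with $\int(\Pi_if_i)(\Pi_ig_i)\to0$. The space of polynomials has finite dimension. Along a subsequence, $f_i$ and $g_i$ therefore converge to nonzero nonnegative polynomials, which are positive almost everywhere. Along a further subsequence, $\Pi_i$ is either constant or converges strongly to the identity. In both cases the integral has a positive limit, a contradiction.

Take small squares of side between $h/2$ and $h$. By (\ref{overlap}), the pairs of such a cell with $\xi_A$ and $\xi_B$ in the same small square have weight at least $ch^2\|f\|_W\|g\|_W/4$. By (\ref{lin}), these pairs have $|s|\leq2dh$. Comparing with (\ref{weight}), the cells that are regular on both sides have total weight, over all stages,
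\begin{equation}\label{good}
\lesssim J\delta^2I(2dh).
\end{equation}

(3) {\em The remaining pairs.} Take a pair with $|s|\leq\delta$ that lies in none of those cells. Choose a cell $\Gamma_j$ containing it at each stage. At least one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma_0$ is not $A$-regular;
\item[(b)] $\Gamma_J$ is not $B$-regular;
\item[(c)] for some $j<J$, $\Gamma_j$ is not $B$-regular and $\Gamma_{j+1}$ is not $A$-regular.
\end{itemize}
Indeed, if (a) fails then $\Gamma_0$ is not $B$-regular, and the last stage with this property gives (b) or (c).

In case (a) the cell has weight $\lesssim\delta^2e_A\|g\|_W$. At stage $0$ there is only one $X$, and $|Y|=h^{2m}$. Also $\|g\|^2\leq|Y|\,\|B1_Y\|^2$. By Cauchy--Schwarz and (\ref{energy}), these cells have mean total weight $\lesssim\delta^{2+m}\|A\|\|B\|$. Case (b) is symmetric.

In case (c), write $\Gamma=(X,Y,W)$ and $\Gamma'=(X',Y',W')$ for the cells at stages $j$ and $j+1$, and $f'$ for Alice's density in $\Gamma'$. A pair in $\Gamma\cap\Gamma'$ obeys the conditions of $\Gamma'$ on $\alpha$ and those of $\Gamma$ on $\beta$. The intersection thus has weight at most
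\[
\int_{W'}f'\int_Wg\lesssim\delta^2e_A(\Gamma')\,e_B(\Gamma).
\]
If the cells intersect, then $X'\subset X$ and $Y\subset Y'$. On the intersection, the two versions of $\xi_A$ differ by the constant $x_X\cdot(y_{Y'}-y_Y)$, up to an error of at most $4mh\leq\delta$. Hence each $\Gamma$ meets $\lesssim1$ cells $\Gamma'$, and conversely. We may therefore apply Cauchy--Schwarz to the sum over intersecting cells. Since $|X||Y'|=(2h)^{2m}$, Eq.~(\ref{energy}) bounds its mean, for each $j$, by
\[
\lesssim\delta^2(\delta^2/h)^m\|A\|\|B\| .
\]
This expression also dominates cases (a) and (b), because $\delta\geq h$. Summing over $j$, adding (\ref{good}) and dividing by $\delta^2$ proves (\ref{bell}).

(4) {\em Quantum violation.} For uniform $\alpha,\beta$, the density of $s$ is at most $1$. On $|s|\leq1/4$ it is at least $\frac14\Pr(|x\cdot y|\leq\frac14)>0$. Let $\eta=\eta_A\eta_B$ and $p\leq h^2$. Using (\ref{quantum}) on the ring $\delta/2\leq|s|\leq\delta$ and on the disk $|s|\leq2dh$, we find
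\[
I(\delta)\geq c_1\eta\,\delta^2,\qquad I(2dh)\leq c_2\eta\,h^2,
\]
with $c_1,c_2>0$ depending only on $d$. Choose $\delta=L\sqrt J\,h$, where $L=\max(4d,\sqrt{2Kc_2/c_1})$. For large $J$ we have $\delta\leq1/4$. The first term on the right of (\ref{bell}) is then at most $c_1\eta\delta^2/2$. As $P_AP_B\leq\eta$, the inequality is violated if
\[
\sqrt\eta>\frac{2K}{c_1}\,J\,\frac{\delta^{2m-2}}{h^m}=\frac{2KL^{2m-2}}{c_1}\,J^mh^{m-2}.
\]
Substituting $m=d-2$ and $h^2=N^{-1/(d-1)}$ gives (\ref{main}). For other values of $N$ we use the finest grid with at most $N$ cubes, which changes only $C_d$.

Let us compare this with the known lhv models, taking $\eta_A=1$. Any test with $N$ settings is local for $\eta_B\leq1/N$ \cite{MP}. The best threshold with $N$ settings in dimension $d$ therefore obeys
\begin{equation}\label{sandN}
N^{-1}\leq\eta_B^{th}\lesssim(\log N)^{2d-4}\,N^{-1+\frac3{d-1}} .
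\end{equation}
Next, let $\sigma$ be white noise. For $\eta_B\leq p^{d-1}$ all of Bob's noisy and lossy measurements are jointly measurable \cite{SGUB}, so the statistics are local. Taking $N=\lfloor p^{-(d-1)}\rfloor$ in (\ref{main}), the threshold of the state (\ref{state}) over all Bell tests obeys, for small $p$,
\begin{equation}\label{sandp}
p^{d-1}\leq\eta_B^{th}\lesssim(\log 1/p)^{2d-4}\,p^{d-4}.
\end{equation}

The same inequality bounds communication. Suppose that a message from Bob with $T$ possible values simulates our test at unit efficiency. Let the parties guess the message with shared randomness, and let Bob suppress his click when the guess is wrong. This lhv model divides all coincidences by $T$ and has $P_B\leq1/T$. Step (4) then forces $T\gtrsim N^{(d-4)/(d-1)}/(\log N)^{2d-4}$. For large fixed $d$, Bob must send almost as many bits as it takes to name his setting, even at noise $p=N^{-1/(d-1)}$.

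{\it Case study: $d\leq3$.} We now prove that there is a universal $\eta_*>0$ with the following property. For any mixture of pure states of Schmidt rank at most three, any generalized measurements and any $\eta_A$, the statistics are local when $\eta_B\leq\eta_*$. Non-detection may be kept as a separate outcome. This covers every state in which one party holds a qubit or a qutrit.

Guessing the message of the qutrit protocol of Ref.~\cite{GSV} is not enough, because wrong guesses distort Alice's marginals. For instance, one bit simulates projective measurements on weakly entangled qubits \cite{RQ}, yet these states tolerate $43\%<1/2$. We need a protocol in which Alice's rare outcomes remain rare after a wrong guess.

By convexity and local post-processing, we may take $\eta_A=1$, the state $\sum_{i=1}^3\sqrt{\lambda_i}\ket{ii}$, and rank-one effects $w_a\ket a\bra a$ and $w_b\ket{\bar b}\bra{\bar b}$. Here $a,b$ are unit vectors in $\mathbb C^3$, and $\sum_aw_a=\sum_bw_b=3$. Let $\Lambda={\rm diag}(\lambda_i)$, $r_a=\bra a\Lambda\ket a$ and $\ket{\tilde a}=\sqrt{\Lambda/r_a}\ket a$, and similarly for $b$. Without loss, $P(a)=w_ar_a$, $P(b)=w_br_b$ and
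\begin{equation}\label{cond}
P(a|b)=w_a|\braket a{\tilde b}|^2=w_a\frac{r_a}{r_b}|\braket{\tilde a}b|^2 .
\end{equation}
Define the integer $k_a\geq0$ by $2^{-k_a-1}<r_a\leq2^{-k_a}$, and $k_b$ likewise. If $r_a=0$ we put $k_a=\infty$. Outcomes with $r_b=0$ never occur.

A {\em ticket} is a triple $(z,t,t')$, with $z$ a uniformly random unit vector in $\mathbb C^3$. Independently, $(t,t')\in[0,1]^2$ is uniform on the segment $t+t'=1$ with probability $1/3$, and otherwise uniform on the triangle $t+t'\geq1$. We use the qutrit identity of Ref.~\cite{GSV}, symmetrized in the two thresholds: for unit vectors $a,\psi$,
\[
\Pr\big(|\braket az|^2>t,\ |\braket\psi z|^2>t'\big)=\tfrac1{18}|\braket a\psi|^2 .
\]
A {\em $\psi$-ticket} is a ticket conditioned on $|\braket\psi z|^2>t'$, an event of probability $\E(1-t')^2=2/9$. A ticket {\em accepts} $a$ if $|\braket az|^2>t$. A $\psi$-ticket thus accepts $a$ with probability $|\braket a\psi|^2/4$.

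Call a ticket {\em safe} if $\frac15\leq t\leq\frac14$ and $t'\geq\frac{19}{20}$. A $\psi$-ticket is safe with a probability $\gamma\in(0,1)$ that does not depend on $\psi$. For a safe ticket, let $Z$ be the sum of $w_a$ over the accepted outcomes. From $1=\sum_aw_a|\braket az|^2\leq Z+3t$ we get $Z\geq1/4$. Alice's {\em fallback} is to output an accepted $a$ with probability $w_a/Z$. Let $Q(a|b)$ be its distribution for a $\tilde b$-ticket conditioned to be safe. The triangle inequality for angles shows that any such output has $|\braket a{\tilde b}|\geq(\sqrt{19}-2)/10$. By (\ref{cond}) it has $r_a>r_b/32$, and so
\begin{equation}\label{safe}
k_a\leq k_b+5 .
\end{equation}

A {\em trial} on a ticket goes as follows. Alice draws $a$ with probability $w_a/3$ and keeps it if it is accepted. If the ticket is safe, she then discards it with probability $1/(4Z)$. On a $\tilde b$-ticket, a trial returns $a$ with probability
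\[
[P(a|b)-\gamma Q(a|b)]/12 .
\]
Its success probability is $(1-\gamma)/12$, whatever the measurements. Fix $n$ such that the probability $\varphi$ of $n$ independent failures is less than $\gamma$. Put $\tau=(1-\gamma)/(1-\varphi)<1$, and fix an integer $\kappa\geq6$ with $48\cdot2^{-\kappa}\leq1-\tau$.

In our protocol, Bob draws $b$ from $P(b)$ and sends a message of one of three types. Each message contains its type, an integer label $k$, and an independent safe $\tilde b$-ticket. Alice uses the fallback on that ticket whenever the following rules give no output.
\begin{enumerate}
\item With probability $\tau$, Bob sends $k=k_b$ and $n$ independent $\tilde b$-tickets. Alice takes the result $a$ of the first successful trial, and outputs it if $k_a<k+\kappa$.
\item For each $k\geq k_b+\kappa$, with probability $12\cdot2^{-k}/r_b$, Bob sends $k$ and a $b$-ticket. Alice draws $a$ with probability $w_a/3$. If $k_a=k$ and the ticket accepts $\tilde a$, she outputs $a$ with probability $2^kr_a$.
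\item Otherwise Bob sends $k=k_b$ and no further ticket.
\end{enumerate}
The probabilities of type 2 sum to at most $48\cdot2^{-\kappa}$, so the protocol is well defined.

Apart from the fallback, type 1 produces each $a$ with $k_a<k_b+\kappa$ with probability $P(a|b)-\gamma Q(a|b)$. Type 2 produces each remaining $a$ with probability $P(a|b)$, by (\ref{cond}), and for these outcomes $Q(a|b)=0$, by (\ref{safe}). The fallback is therefore used with probability $\gamma$, independently of its ticket. It supplies the missing $\gamma Q(a|b)$, so the protocol is exact.

It remains to remove the communication. Let $\nu$ be the measure on messages that gives mass one to each pair of type and label, with independent unconditioned tickets. Let $q(b,\mu)$ be the joint density, relative to $\nu$, of Bob's outcome and his message $\mu$. A $\psi$-ticket has density at most $9/2$, and a safe one at most $9/(2\gamma)$. Hence, for label $k$,
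\[
\sum_bq(b,\mu)\leq D\,2^{-k},\qquad D=36\,(9/2)^{n+1}/\gamma .
\]
Call $\mu$ {\em admissible} if its fallback ticket is safe and has $|\braket{\tilde b}z|^2>t'$ for some unit vector $b$ with $k_b\leq k$. This condition does not depend on the settings, and Bob sends only admissible messages. On an admissible message, Alice outputs only outcomes with $k_a\leq k+\kappa$, each with probability at most $(n+4)w_a$.

Let the hidden variable be an admissible message, drawn with the measure $\eta_BD2^{-k}\nu$. Alice responds as in the protocol. Bob outputs $b$ with probability $q(b,\mu)/(D2^{-k})$, and otherwise reports no detection. The detected events then have probabilities exactly $\eta_BP(a,b)$. The total mass with which Alice outputs $a$ is at most
\[
3\eta_BD(n+4)w_a\!\sum_{k\geq k_a-\kappa}\!2^{-k}\leq\frac{\eta_B}{\eta_*}P(a),
\]
where $\eta_*^{-1}=12\cdot2^\kappa(n+4)D$. For $\eta_B\leq\eta_*$, summing over $a$ shows that the measure has mass at most one. We assign the remaining mass to one extra value of the hidden variable. On it Bob reports no detection, and Alice completes her marginal to $P(a)$. This reproduces all the statistics.

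Together with (\ref{th4}), this shows that a pure state has threshold zero if and only if its Schmidt rank is at least four.

{\it Experimental feasibility.} Our tests use one entangled pair of fixed dimension and one detector per side. Loss is paid for by more settings and a cleaner source. For $d=5$ and $\eta_A=1$, it suffices to have $N\sim\eta_B^{-4}$ and $p\sim\eta_B$, up to logarithms. For $d=7$ these become $N\sim\eta_B^{-2}$ and $p\sim\eta_B^{1/3}$. Independent dark counts with probabilities up to $\eta_Ah^2$ and $\eta_Bh^2$ are also tolerated for $d\geq5$. They add at most $3\eta_A\eta_Bh^2$ to each coincidence probability and at most double the bounds on $P_A$ and $P_B$, which changes only $C_d$.

These are scaling results, not an experimental proposal. The constant $C_d$ comes from a compactness argument and we have not evaluated it. The constant in (\ref{th4}) is very large, and $\eta_*$ is very small. We also do not improve the value $43\%$ for two qubits.

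{\it Conclusions and Outlook.} In every fixed dimension $d\geq5$, the threshold efficiency falls as a power of the number of settings and as a power of the noise. The exponents in (\ref{sandN}) and (\ref{sandp}) are within a factor $(d-4)/(d-1)$ of the best possible. Dimension four is the smallest in which the threshold can approach zero, even when the state is optimized. It remains open whether a power law holds for $d=4$, what the exact exponents are, and what the lowest thresholds are for qubits and qutrits.

\end{document}
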